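# Two particles on a plane graph: a short proof of the Barnett–Farber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnett and Farber proved that the second homology of the space of two distinct points on a plane graph has a basis indexed by the ordered pairs of disjoint faces. From this they deduced formulas for the Betti numbers. We give a short, self-contained proof of both results. The basis theorem follows by applying one elementary lemma three times: to an edge, to a vertex and to a face. As a complement, the same lemma gives the integral cohomology ring.

## 1. Introduction

As in [BF], a *graph* is a finite one-dimensional simplicial complex. We write $\mu(v)$ for the valence of a vertex $v$, and

$$F=F(\Gamma,2)=\{(x,y)\in\Gamma\times\Gamma: x\ne y\}.$$

Homology has integer coefficients. The main theorem of Barnett and Farber is the following.

**Theorem 1** ([BF, Theorem 7.3]). *Let $\Gamma\subset\mathbb R^2$ be a connected graph with $\mu(v)\ge3$ for every vertex $v$. Put $r=b_1(\Gamma)$, and let $U_0,\dots,U_r$ be the components of $\mathbb R^2-\Gamma$, with $U_0$ unbounded. Assume that*

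- *(a) $\bar U_1,\dots,\bar U_r$ are contractible and $\bar U_0\simeq S^1$;*
- *(b) every intersection $\bar U_i\cap\bar U_j$ is connected or empty.*

*Then*

$$b_1(F)=2r+1,\qquad b_2(F)=r^2-r+2-\sum_v(\mu(v)-1)(\mu(v)-2).$$

The difficulty lies in a second theorem, which needs none of these hypotheses. View $\Gamma$ inside $S^2=\mathbb R^2\cup\{\infty\}$. A *face* is the closure of a component of $S^2-\Gamma$, so the outer face is included. Let $\partial f$ denote the oriented boundary cycle of a face $f$.

**Theorem 2** ([BF, Theorem 6.1]). *For every graph $\Gamma\subset\mathbb R^2$, the products $\partial f\times\partial g$, taken over the ordered pairs $(f,g)$ of disjoint faces, form a basis of $H_2(F)$.*

### Previous proofs

Barnett and Farber (see also [B]) identify $H_2(F)$ with the kernel of an intersection form on $H_1(\Gamma)\otimes H_1(\Gamma)$. They expand an element of this kernel in the fixed basis given by the bounded faces, with coefficients $x_{ij}$. They must then solve $x_{ij}=a_i+b_j$ simultaneously for all pairs of faces that meet. To do so they continue the weights $a_i$ across edges, prove compatibility around each vertex, apply a monodromy argument on the punctured sphere, and treat the outer face separately. Theorem 1 follows by counting. This is the simplest earlier proof that I know.

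Later results are more general and have longer proofs.

- Ko and Park [KP] computed $H_1(F)$ for all connected graphs, using discrete Morse theory and a decomposition into 3-connected pieces. Together with the Euler characteristic, their formula also yields Theorem 1. Their computation for *unordered* configurations was streamlined in [HKRS] and [ADK].
- Van der Holst, Norine and Thomas [HNT] found generators of $H_2(F)$ for all graphs, by an induction using separations and edge contractions.
- Farber and Hanbury [FH] described the effect of adding an edge. Their description uses the subgraphs called $\Gamma_e$ below.

### What is new

The new contribution is the proof of Theorem 2 in Section 2. Instead of fixing one basis of $H_1(\Gamma)$, we expand the motion of the second particle in the faces that *miss the first particle*. Collecting terms by faces then gives the theorem directly. The intersection form, the system of weights, the compatibility check, the monodromy argument and the special role of the outer face all disappear. The proof uses no induction and no exact sequence.

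Section 3 deduces Theorem 1 by essentially the count in [BF], with the details supplied. No result about configuration spaces is assumed. We use only cellular homology and the basic topology of plane graphs.

Section 4 is not needed for Theorems 1 and 2. It shows that the same method gives a presentation of $H_1(F)$ and all cup products.

## 2. Proof of Theorem 2

### The cell complex

Edges are closed and carry fixed orientations. Let $D\subset F$ be the union of the cells $\sigma\times\tau$, where $\sigma$ and $\tau$ are disjoint and each is a vertex or an edge.

It is classical that $F$ deformation retracts onto $D$ (see [Hu], [A]), and a folklore formula proves it. Write points of $\Gamma$ in barycentric coordinates. For $x\ne y$ put $m_v=\min(x_v,y_v)$ and $s=\sum_v m_v<1$, and consider

$$(x,y)\longmapsto\left(\frac{x-tm}{1-ts},\ \frac{y-tm}{1-ts}\right),\qquad 0\le t\le1.$$

The supports do not grow, so both points stay in $\Gamma$. Their difference is a positive multiple of $x-y$, so they stay distinct. At $t=1$ their supports are disjoint, and on $D$ we have $m=0$. This is the required retraction. Since $\dim D\le2$, the group $H_2(F)$ is the group of cellular 2-cycles of $D$.

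### The lemma

For an integer-valued function $c$ on the faces, put $\partial c=\sum_f c(f)\,\partial f$. The coefficient of an edge in $\partial c$ is the value of $c$ on its left minus the value on its right.

Recall that *every 1-cycle of $\Gamma$ has the form $\partial c$, with $c$ unique up to adding a constant.* Indeed, the cycles are generated by simple closed curves, and each of these bounds the sum of the faces inside it. Moreover, if $\partial c=0$, then $c$ does not change across any edge, so it is constant.

If $A$ is a vertex, an edge or a face, let $\Gamma_A$ be the subgraph formed by the vertices and edges disjoint from $A$.

**Lemma.** *The cycles $\partial f$, where $f$ runs over the faces disjoint from $A$, form a basis of $H_1(\Gamma_A)$.*

*Proof.* Choose a face $h\supseteq A$. Each cycle of $\Gamma$ equals $\partial c$ for a unique $c$ with $c(h)=0$. The cycle uses no edge at a vertex $v$ exactly when $c$ is constant on the faces around $v$. If $v\in A$, then $h$ is one of these faces, so the constant must be $0$. An edge or a face meets $A$ exactly when it contains a vertex of $A$. Hence $\partial c$ lies in $\Gamma_A$ if and only if $c$ vanishes on every face meeting $A$. ∎

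### Three applications of the lemma

A 2-chain of $D$ has the form $z=\sum_e e\times z_e$ with $z_e\in C_1(\Gamma_e)$. Its boundary is

$$\partial z=\sum_e\partial e\times z_e-\sum_e e\times\partial z_e .$$

The two sums involve cells of different types, so $z$ is a cycle if and only if both vanish.

**Edges.** The second sum vanishes if and only if every $z_e$ is a cycle. By the Lemma with $A=e$, this means that $z$ is an integer combination, necessarily unique, of the chains $e\times\partial g$ with $e\cap g=\emptyset$. Collecting terms by the face $g$, this says that

$$z=\sum_g y_g\times\partial g\qquad\text{for unique chains } y_g\in C_1(\Gamma_g).$$

**Vertices.** For such $z$, the first sum equals $\sum_g\partial y_g\times\partial g$. This is a combination of the chains $v\times\partial g$ with $v\notin g$. By the Lemma with $A=v$, these chains are linearly independent. So the first sum vanishes if and only if every $y_g$ is a cycle. Therefore

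$$H_2(F)=\bigoplus_g H_1(\Gamma_g)\times\partial g\ \cong\ \bigoplus_g H_1(\Gamma_g).$$

**Faces.** By the Lemma with $A=g$, the cycles $\partial f$ with $f\cap g=\emptyset$ form a basis of $H_1(\Gamma_g)$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

**Step 1. Faces are discs, and two distinct faces meet in a vertex, in an edge, or not at all.**

Since $\Gamma$ is connected, a face $f$ is obtained from the connected graph $B=f\cap\Gamma$ by attaching one 2-cell. So $\chi(f)=\chi(B)+1$, and for the outer face $\bar U_0=f-\{\infty\}\simeq B$. For every face, (a) therefore gives $\chi(B)=0$. In other words, the average valence in $B$ is 2.

Every vertex of $B$ has valence at least 2 in $B$, because a corner of $f$ lies between two distinct edges. Hence $B$ is a circle, and $f$ is one of the two discs it bounds. In particular, each vertex $v$ lies in exactly $\mu(v)$ faces, and each edge lies in exactly two.

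If distinct faces $f$ and $g$ shared two edges at a vertex $v$, their corners at $v$ would both lie between these two edges. This would force $\mu(v)=2$. So by (b), a nonempty intersection $f\cap g$ is a single vertex or a single edge.

**Step 2. The space $F$ is connected.**

This is well known [P], but we include a proof. For adjacent vertices $u,v$, let $[uv]$ be the path component of $(u,v)$ in $F$. Any two points of $\Gamma$ lie on a simple edge path. Sliding them along it shows that every component has the form $[uv]$.

If $u\ne w$ are neighbours of $v$, sliding gives $[uv]=[vw]$ and $[vu]=[wv]$. So the set $\{[uv],[vu]\}$ is the same for all edges. If $v$ has three distinct neighbours $u,w,w'$, then $[uv]=[vw]=[w'v]=[vu]$. Hence there is only one component.

**Step 3. Counting.**

Let $\Gamma$ have $V$ vertices and $E$ edges, so that $V-E=1-r$. Put $S=\sum_v\mu(v)(\mu(v)-1)$. By Step 1, the number of ordered pairs of distinct faces that meet is

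$$M=\sum_{f\ne g}\chi(f\cap g)=S-2E,$$

since a vertex $v$ contributes $\mu(v)(\mu(v)-1)$ to the sum and an edge contributes $-2$. There are $r+1$ faces, so Theorem 2 gives

$$b_2(F)=r(r+1)-M .$$

Counting the cells of $D$ in dimensions 0, 1 and 2 gives

$$\chi(F)=V(V-1)-2E(V-2)+\bigl(E(E-1)-S\bigr)=r(r-1)-M .$$

By Step 2,

$$b_1(F)=1+b_2(F)-\chi(F)=2r+1 .$$

Finally, $\sum_v\mu(v)=2E$ and $\sum_v(\mu(v)-2)=2r-2$, so

$$M=\sum_v\mu(v)(\mu(v)-2)=\sum_v(\mu(v)-1)(\mu(v)-2)+2r-2 .$$

Substituting this into $b_2(F)=r(r+1)-M$ proves Theorem 1. ∎

## 4. Complement: integral first homology and cup products

Keep the hypotheses of Theorem 1. We show below that $\Gamma_f$ is nonempty and connected for every face $f$. Hence the classes

$$\alpha_f=[\partial f\times v],\qquad\beta_f=[v\times\partial f]\qquad\text{in } H_1(F)$$

are defined and do not depend on the choice of the vertex $v\notin f$.

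**Theorem 3.** *The abelian group $H_1(F)$ is generated by the $2r+2$ classes $\alpha_f,\beta_f$, subject to the single relation*

$$\sum_f\alpha_f=\sum_f\beta_f .$$

*In particular $H_1(F)\cong\mathbb Z^{2r+1}$, and $H^i(F)=\operatorname{Hom}(H_i(F),\mathbb Z)$ for all $i$. The cup product of $\xi,\eta\in H^1(F)$ is determined by*

$$\langle\xi\smile\eta,\ \partial f\times\partial g\rangle=\xi(\alpha_f)\,\eta(\beta_g)-\xi(\beta_g)\,\eta(\alpha_f)\qquad(f\cap g=\emptyset).$$

The absence of torsion in $H_1(F)$ was left open in [BF] and was proved in [KP].

*Proof.* **(i) Every $\Gamma_A$ is nonempty and connected.** Call the vertices, edges and faces *cells*, and put $\varepsilon(\tau)=(-1)^{\dim\tau}$.

Two cells meet in a cell or not at all. After Step 1, we need only check that a face $f$ containing both ends of an edge $e$ contains $e$. Choose a face $g\ne f$ containing $e$. Then $f\cap g$ is an edge with the same ends as $e$, so it equals $e$.

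For every cell $\rho$ we have $\sum_{\tau\supseteq\rho}\varepsilon(\tau)=1$, since this sum is $1-\mu+\mu$ for a vertex, $-1+2$ for an edge, and $1$ for a face. Hence

$$\sum_{\tau\cap A\ne\emptyset}\varepsilon(\tau)=\sum_\tau\varepsilon(\tau)\,\chi(\tau\cap A)=\sum_{\rho\subseteq A}\varepsilon(\rho)\sum_{\tau\supseteq\rho}\varepsilon(\tau)=\chi(A)=1 .$$

By the Lemma, $b_1(\Gamma_A)$ is the number of faces disjoint from $A$. Therefore

$$b_0(\Gamma_A)=\chi(\Gamma_A)+b_1(\Gamma_A)=\sum_{\tau\cap A=\emptyset}\varepsilon(\tau)=\chi(S^2)-1=1 .$$

**(ii) A basis.** Let $C=C_*(D)$, and let $\sigma$ run over the vertices and edges of $\Gamma$. As in Section 2, the Lemma gives two descriptions of one subcomplex of $C$:

$$K=\bigoplus_\sigma\sigma\times H_1(\Gamma_\sigma)=\bigoplus_g C_*(\Gamma_g)\times\partial g .$$

By the second description and (i), $H_0(K)=0$, and $H_1(K)\cong\bigoplus_gH_0(\Gamma_g)$ is free with one generator for each face $g$. This generator maps to $\beta_g$.

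The first projection $p\colon D\to\Gamma$ sends $\sigma\times v$ to $\sigma$ and $\sigma\times e$ to $0$. It induces a surjection $C/K\to C_*(\Gamma)$. As a group, its kernel is $\bigoplus_\sigma\sigma\times Q_\sigma$, where $Q_\sigma$ is the two-term complex

$$C_1(\Gamma_\sigma)/H_1(\Gamma_\sigma)\xrightarrow{\ \partial\ }\{\text{0-chains of $\Gamma_\sigma$ with coefficient sum }0\}.$$

Each $Q_\sigma$ is acyclic by (i). The summands with $\sigma$ a vertex form a subcomplex of the kernel. Both this subcomplex and the quotient by it are direct sums of complexes $Q_\sigma$, up to shift and sign. So the kernel is acyclic, and $H_*(C/K)\cong H_*(\Gamma)$. The exact sequence of the pair $(C,K)$ becomes

$$0\to\bigoplus_g\mathbb Z\beta_g\to H_1(F)\xrightarrow{\ p_*\ }H_1(\Gamma)\to0 .$$

Since $p_*\alpha_f=\partial f$, a basis of $H_1(F)$ consists of all the $\beta_g$ together with the $\alpha_f$ for bounded $f$.

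**(iii) The relation.** Since $\sum_f\partial f=0$, exactness gives $\sum_f\alpha_f=\sum_gn_g\beta_g$ for some integers $n_g$. The second projection gives $\sum_gn_g\,\partial g=0$, so all the $n_g$ equal one integer $n$.

The winding number of $x-y$ about the origin defines a homomorphism $H_1(F)\to\mathbb Z$. Its value on both $\alpha_f$ and $\beta_f$ is $0$ if $f$ is bounded, and $-1$ if $f$ is the outer face. Hence $n=1$. Together with (ii), this proves the presentation.

**(iv) Products.** All homology groups are free, so cohomology is dual to homology. The torus $\partial f\times\partial g$ has coordinate circles $\alpha_f$ and $\beta_g$, and the stated formula is the usual cup product formula on a torus. By Theorem 2, it determines $\xi\smile\eta$. ∎

**Remark.** Theorem 8.3 in the arXiv version of [BF] asserts that some nonzero class in $H^1(F;\mathbb Q)$ vanishes on all cycles of $F$ of the form $c\times v$ and $v\times c$. Theorem 3 shows that these cycles generate $H_1(F)$, so no such class exists. For example, when $\Gamma=K_4$, the complex $D$ is the surface of a cuboctahedron with its eight open triangles removed. Its boundary circles are the $\alpha_f$ and $\beta_f$, and they generate $H_1(D)$. Theorem 3 supplies the corrected description of the ring. Theorems 1 and 2 are unaffected.

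## References

[A] A. Abrams, *Configuration spaces and braid groups of graphs*, PhD thesis, UC Berkeley, 2000.

[ADK] B. H. An, G. C. Drummond-Cole and B. Knudsen, *Subdivisional spaces and graph braid groups*, arXiv:1708.02351, Appendix C.

[B] K. Barnett, *The configuration space of two particles moving on a graph*, PhD thesis, Durham University, 2010.

[BF] K. Barnett and M. Farber, *Topology of configuration space of two particles on a graph, I*, Algebr. Geom. Topol. 9 (2009), 593–624; arXiv:0903.2180.

[FH] M. Farber and E. Hanbury, *Topology of configuration space of two particles on a graph, II*, Algebr. Geom. Topol. 10 (2010); arXiv:1005.2300.

[HKRS] J. M. Harrison, J. P. Keating, J. M. Robbins and A. Sawicki, *n-particle quantum statistics on graphs*, Comm. Math. Phys. 330 (2014).

[HNT] H. van der Holst, S. Norine and R. Thomas, *On 2-cycles of graphs*, arXiv:1711.04232.

[Hu] S.-T. Hu, *Isotopy invariants of topological spaces*, Proc. Roy. Soc. London Ser. A 255 (1960).

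[KP] K. H. Ko and H. W. Park, *Characteristics of graph braid groups*, Discrete Comput. Geom. 48 (2012); arXiv:1101.2648.

[P] C. W. Patty, *Homotopy groups of certain deleted product spaces*, Proc. Amer. Math. Soc. 12 (1961).
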